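\documentclass[12pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pow}[1]{[\![ #1 ]\!]}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
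\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{defiA}{Definition}
\newtheorem*{quesA}{Question}

\begin{document}

\title[The completed group algebra of the Nottingham group]{Two-sided ideals in the completed group algebra of the Nottingham group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $G$ be an open subgroup of the Nottingham group over a finite field of characteristic $p$. It is classical that every nontrivial closed normal subgroup of $G$ has finite index. We prove the corresponding statement for the completed group algebra: if $k$ is a field of characteristic $p$, then every nonzero two-sided ideal of $k[\![G]\!]$ has finite codimension. Such a statement was known for some $p$-adic analytic groups, whose completed group algebras are noetherian. As a consequence, the matrix coefficients of any smooth mod $p$ representation of $G$ with infinite image span all locally constant functions on $G$.
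\end{abstract}


\maketitle

\tableofcontents

\setlength{\baselineskip}{17pt}

\section{Introduction}

Let $k$ be a field of characteristic $p$, let $G$ be an infinite pro-$p$ group, and let $k\pow{G} = \varprojlim k[G/H]$, where $H$ runs through the open normal subgroups of $G$. An infinite dimensional algebra is \emph{just infinite} if all of its nonzero two-sided ideals have finite codimension. Every closed normal subgroup of $G$ defines an ideal of $k\pow{G}$. Hence if $k\pow{G}$ is just infinite, then so is $G$, meaning that its nontrivial closed normal subgroups are open.

The converse problem is to find the just infinite groups $G$ for which $k\pow{G}$ is just infinite. For $p$-adic analytic groups, it is among the questions on two-sided ideals raised by Ardakov and Brown in \cite{AB06}. Ardakov, Wei and Zhang \cite{AWZ08} proved that $\Fp\pow{G}$ is just infinite if $G$ is a torsion-free open subgroup of $\SL_2(\Zp)$. Related rigidity results for nilpotent and abelian groups are proved in \cite{Ard12} and \cite{HMS14}. This work rests on Lazard's theory, by which $k\pow{G}$ is noetherian and close to being commutative.

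Outside the $p$-adic analytic setting, the converse can fail. For example, if $p$ is odd, the first congruence subgroup $G$ of $\SL_2(\Fp\pow{t})$ is just infinite. However, the map $\Fp\pow{G} \to \mathrm{M}_2(\Fp\pow{t})$ has infinite image, and it kills $(u-1)^2$ for every unipotent $u \in G$. This paper treats the best known just infinite pro-$p$ group that is not linear over a local field. Let $q$ be a power of $p$.

\begin{defiA}
The Nottingham group $\cN$ is the group of $\Fq$-algebra automorphisms $g$ of $\Fq\pow{t}$ such that $g(t) \equiv t \bmod t^2$.
\end{defiA}

We refer to \cite{Cam00} for its basic properties. Although $\cN$ is just infinite, it contains every countably based pro-$p$ group \cite{Cam97}. In particular, $k\pow{\cN}$ is not noetherian and has many zero divisors.

\begin{quesA}
Is $k\pow{\cN}$ just infinite?
\end{quesA}

We have not found this case of the problem discussed in print. We answer it for all odd $p$.

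\begin{theoA}
If $p$ is odd and $G$ is an open subgroup of $\cN$, then every nonzero two-sided ideal of $k\pow{G}$ is open. In particular, $k\pow{G}$ is just infinite.
\end{theoA}

The ideals in theorem A are not assumed to be closed. We know of no earlier example of a pro-$p$ group that is not $p$-adic analytic and whose completed group algebra is just infinite. Our proof does not cover $p=2$ (see remark \ref{two}), and we prove nothing new about $p$-adic analytic groups.

A representation of $G$ over $k$ is \emph{smooth} if all vectors have open stabilizers. Let $C^\infty(G,k)$ denote the space of locally constant functions $G \to k$. Dualizing theorem A gives the following.

\begin{theoB}
Let $p$ and $G$ be as in theorem A, and let $V$ be a smooth representation of $G$ over $k$ with infinite image. The matrix coefficients of $V$ span $C^\infty(G,k)$, and every finite dimensional smooth representation of $G$ over $k$ is a subquotient of $V^{\oplus n}$ for some $n$.
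\end{theoB}

Theorem A cannot be read off from the graded ring of $k\pow{G}$, which is the restricted enveloping algebra of a Lie algebra of vector fields and has many infinite dimensional proper quotients. Instead, we assume that $A$ is an infinite dimensional quotient of $k\pow{G}$ by a nonzero closed ideal, and proceed in three steps. In \S\ref{secsep}, we use one nonzero element of the ideal to produce a large family of relations in $\gr A$. In \S\ref{secchain}, we deduce that $\gr A$ satisfies a weak ascending chain condition. In \S\ref{secrank}, this condition yields an integer-valued rank function on $A$. Such a function bounds the orders of the torsion elements of $G$, and these orders are unbounded.

Several ideas come from earlier work. Studying an ideal through commutators with elements close to $1$ is the method of \cite{AWZ08} and \cite{Ard12}. The way we single out a coset is the interpolation argument behind the ultrametric Stone--Weierstrass theorem \cite{Kap50}. Theorem \ref{null} has analogues for enveloping algebras in characteristic zero. Iyudu and Sierra \cite{IS20} and Biswal and Sierra \cite{BiS21} bounded the growth of proper quotients for the Witt algebra and for loop algebras. Petukhov and Sierra \cite{PS26} proved that, for a complex loop algebra, every nonzero ideal contains a member of a canonical sequence of ideals. None of these results is used in our proofs.

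\section{Notation}
\label{secnot}

From now on $p$ is odd. Tensor products are over $k$ unless otherwise indicated.

Let $\Lambda = k \otimes_{\Fp} \Fq$, let $\partial = d/dt$ and let $W = \Lambda[t]\partial$. This is a restricted Lie algebra over $k$. It is graded by giving $e_n = t^{n+1}\partial$ the degree $n \geq -1$, and
\[ [a e_m, b e_n] = (n-m)ab \cdot e_{m+n} \qquad (a,b \in \Lambda). \]
Let $W_{\geq n} = t^{n+1}\Lambda[t]\partial$ and let $z = t^p$. The $k[z]$-module $W$ is free of finite rank. Since $\partial z = 0$, the bracket is $\Lambda[z]$-bilinear.

If $g \in \cN$ and $g(t) = t + a t^{n+1} + \cdots$ with $a \neq 0$, the \emph{depth} of $g$ is $\delta(g) = n$ and its \emph{symbol} is $\sigma(g) = a e_n$. Note that $a$ is a unit of $\Lambda$. We put $\delta(1) = \infty$. The elements of depth $\geq n$ form an open normal subgroup $\cN_n$ of $\cN$.

\begin{lemm}
\label{lie}
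{\ }
\begin{enumerate}
\item We have $[W,W] = W$.
\item If $n \geq 1$, the Lie algebra $W_{\geq n}$ is finitely generated.
\item If $g \in \cN \setminus \{1\}$ and $\ell \geq 1$, then the $W_{\geq \ell}$-submodule of $W$ generated by $[\sigma(g), W_{\geq \ell}]$ contains $W_{\geq n}$ for some $n$.
\end{enumerate}
\end{lemm}

\begin{proof}
The integers $N-2n$ and $N-2n-2$ are not both divisible by $p$. Hence $\Lambda e_N$ is equal to $[e_n, \Lambda e_{N-n}]$ or to $[e_{n+1}, \Lambda e_{N-n-1}]$. Taking $n=-1$ gives (1), and taking $N \geq 2n+2$ gives (2).

For (3), let $m = \delta(g)$. The space $[\sigma(g), W_{\geq \ell}]$ contains $\Lambda e_N$ for all large $N \not\equiv 2m \bmod p$. Since $p \geq 3$, it contains some $e_{m'}$ with $m' \not\equiv m \bmod p$. The submodule therefore also contains $\Lambda e_N$ for all large $N \not\equiv 2m' \bmod p$, and $2m \not\equiv 2m' \bmod p$.
\end{proof}

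We fix an open subgroup $G$ of $\cN$ and an integer $r \geq 1$ such that $\cN_r \subset G$. Let $\Omega = k\pow{G}$. Let $\Fil^n \subset \Omega$ be the closed span of the products $(g_1-1) \cdots (g_i-1)$ with $i \geq 0$, $g_1,\hdots,g_i \in G$ and $\delta(g_1) + \cdots + \delta(g_i) \geq n$. The $\Fil^n$ are open two-sided ideals. They form a basis of neighborhoods of $0$, because the augmentation ideal of a finite $p$-group is nilpotent.

Let $\cE_n$ be the set of $\Fq$-linear operators on $\Fq\pow{t}$ that raise the $t$-adic valuation by at least $n$. We have $g \in \cN_n$ if and only if $g-1 \in \cE_n$. If $\delta(g) = n$, then $g - 1 \equiv \sigma(g) \bmod \cE_{n+1}$. The identities
\begin{equation}
\label{ident}
\begin{gathered}
gg'-1 = (g-1) + (g'-1) + (g-1)(g'-1), \qquad g^p-1 = (g-1)^p, \\
(gg'g^{-1}g'^{-1} - 1) \cdot g'g = [g-1,g'-1]
\end{gathered}
\end{equation}
hold both for operators and in $\Omega$. Let $L \subset W$ be the $k$-span of the symbols of the elements of $G \setminus \{1\}$, so that $W_{\geq r} \subset L \subset W_{\geq 1}$. By \eqref{ident}, $L$ is a graded restricted Lie subalgebra of $W$, and $\sigma(g) \mapsto g-1$ extends to a surjective map of graded algebras from the restricted enveloping algebra $u(L)$ to $\gr \Omega$. This is the construction of Jennings and Quillen \cite{Qui68}; only surjectivity will be needed.

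In \S\S\ref{secnot}--\ref{secrank}, $I$ is a closed two-sided ideal of $\Omega$. We give $A = \Omega/I$ the quotient filtration and let $U = \gr A$, which is a quotient of $u(L)$. If $U$ is finite dimensional, then there is an $n_0$ such that $\Fil^{n_0} \subset I + \Fil^n$ for all $n$, so that $I$ is open. This is the case if some $W_{\geq n}$ with $n \geq r$ maps to $0$ in $U$, since $u(L/W_{\geq n})$ is finite dimensional.

If $j \geq 1$, then $W^{\otimes j}$ is a free module of finite rank over $k[z_1,\hdots,z_j]$, where $z_i$ acts by $z$ on the $i$th factor. Let
\[ D_j = \prod_{i < i'} (z_i - z_{i'}), \qquad \Delta_j = z_1 \cdots z_j \cdot D_j. \]
If $M \geq r$, then $\Delta_j^M W^{\otimes j} \subset (W_{\geq r})^{\otimes j} \subset L^{\otimes j}$. Let $\mu : L^{\otimes j} \to U$ denote the multiplication map. It commutes with the adjoint action of $L$.

\begin{lemm}
\label{swap}
If $v \in (z_i - z_{i+1}) \cdot (W_{\geq r})^{\otimes j}$, then exchanging the factors $i$ and $i+1$ of $v$ does not change $\mu(v)$.
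\end{lemm}

\begin{proof}
The difference is $\mu(v')$, where $v'$ is obtained from $v$ by taking the bracket of these two factors. The bracket is $k[z]$-bilinear, so $v'=0$.
\end{proof}

\begin{defi}
An integer $j \geq 1$ is null if $\mu(\Delta_j^M W^{\otimes j}) = 0$ for some $M \geq r$.
\end{defi}

\section{Separation of cosets}
\label{secsep}

We show here that some integer is null as soon as $I \neq 0$. This requires more information on $\Omega$ than its graded ring provides, so we start by linearizing the elements of large depth to a given precision.

Let $\hat W = \Lambda\pow{t}\partial$ and $\hat W_{\geq n} = t^{n+1}\Lambda\pow{t}\partial$. The group $\cN$ acts $\Lambda$-linearly on $\Lambda\pow{t}$, and by conjugation on $\hat W$. We have $g \cdot (f\xi) = g(f) \, (g \cdot \xi)$ for $f \in \Lambda\pow{t}$ and $\xi \in \hat W$. If $g \neq 1$, the operator $g-1$ raises degrees on $\hat W$ by at least $\delta(g)$, and its leading term is $\ad \sigma(g)$.

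\begin{lemm}
\label{linear}
Let $\ell \geq r$. There are $k$-linear maps $b_m : \hat W_{\geq m} \to \Fil^m / \Fil^{m+\ell}$, for $m \geq \ell$, with the following properties.
\begin{enumerate}
\item If $m \leq n \leq m+\ell$, then $b_m(\hat W_{\geq n}) \subset \Fil^n/\Fil^{m+\ell}$. In the degrees $n < m+\ell$, the map $b_m$ induces the natural map $L \to \gr \Omega$.
\item If $g \in G$, then $b_m(g \cdot \xi) = g \, b_m(\xi) \, g^{-1}$.
\item We have $[b_m(\xi), b_{m'}(\eta)] = b_{m+m'}([\xi,\eta])$ in $\Fil^{m+m'}/\Fil^{m+m'+\ell}$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\xi = f\partial$ with $f \in t^{m+1}\Fq\pow{t}$, let $u_\xi \in \cN_m$ be given by $t \mapsto t+f$. The binomial formula gives $u_\xi \equiv 1 + \xi \bmod \cE_{2m}$. Two elements of $\cN$ that agree modulo $\cE_n$ agree modulo $\cN_n$. If $\xi,\xi'$ have degree $\geq m$ and $\eta$ has degree $\geq m'$, then \eqref{ident} therefore gives
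\begin{gather*}
u_\xi u_{\xi'} \equiv u_{\xi+\xi'} \quad\text{and}\quad g u_\xi g^{-1} \equiv u_{g \cdot \xi} \quad \bmod \cN_{m+\ell}, \\
u_\xi u_\eta u_\xi^{-1} u_\eta^{-1} \equiv u_{[\xi,\eta]} \quad \bmod \cN_{m+m'+\ell}.
\end{gather*}
Let $b_m(\xi)$ be the class of $u_\xi - 1 \in \Omega$. Using \eqref{ident} in $\Omega$, we see that $b_m$ is additive and satisfies (1), (2) and (3). It factors through $t^{m+1}\Fq\pow{t}\partial / t^{m+\ell+1}\Fq\pow{t}\partial$, and we extend scalars from $\Fp$ to $k$.
\end{proof}

\begin{prop}
\label{separate}
If $I \neq 0$, there exist integers $c,d \geq 1$ and $\ell \geq r$, and elements $g_1,\hdots,g_d$ of $G \setminus \{1\}$, such that
\[ \mu\left( D_d^c \cdot [\sigma(g_1), W_{\geq \ell}] \otimes \cdots \otimes [\sigma(g_d), W_{\geq \ell}] \right) = 0. \]
\end{prop}

\begin{proof}
Take a nonzero $x \in I$. Choose $s \geq r$ such that $\cN_s \neq G$ and $x$ has nonzero image in $k[G/\cN_s]$. After multiplying $x$ by an element of $k^\times \cdot G$, we can assume that the coefficient of the trivial coset in this image is $1$. Let $g_1,\hdots,g_d$ represent the nontrivial cosets, and let $c = \sum_i \delta(g_i)$.

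On each nontrivial coset, $\delta$ is constant and less than $s$. If $g \in G \setminus \cN_s$, the elements $g_i^{-1}g$ represent all the cosets except that of $g$. One of them lies in $\cN_s$, and hence
\begin{equation}
\label{gap}
\sum_{i=1}^d \delta(g_i^{-1}g) \geq c - \delta(g) + s > c \qquad \text{if } g \in G \setminus \cN_s.
\end{equation}

Multiplication by $D_d^c$ raises degrees by $a = pc \cdot d(d-1)/2$. Let $\ell = \max(r,a+c+1)$. Take homogeneous elements $\eta_i \in W$ of degrees $m_i \geq \ell$, and let
\begin{gather*}
m = m_1 + \cdots + m_d, \qquad n = m+a+c, \\
v = D_d^c \cdot \eta_1 \otimes \cdots \otimes \eta_d, \qquad
w = D_d^c \cdot [\sigma(g_1),\eta_1] \otimes \cdots \otimes [\sigma(g_d),\eta_d].
\end{gather*}
The tensors $v$ and $w$ are homogeneous of degrees $m+a$ and $n$. We need to prove that $\mu(w) = 0$.

Let $T = \hat W_{\geq m_1} \otimes \cdots \otimes \hat W_{\geq m_d}$. It is filtered by the total degree, and $G^d$ acts on it factor by factor. If $\pi$ is an ordering of $\{1,\hdots,d\}$, let $b_\pi : T \to \Omega/\Fil^{n+1}$ send $\xi_1 \otimes \cdots \otimes \xi_d$ to the product of the $b_{m_i}(\xi_i)$ in the order $\pi$. This map is well defined because $m+\ell > n$. By lemma \ref{linear}(1), it kills the elements of degree $>n$.

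We first check that if $\gamma = (\gamma_1,\hdots,\gamma_d) \in G^d$, then $b_\pi(\gamma v)$ does not depend on $\pi$. Suppose that $\pi$ and $\pi'$ differ by the exchange of two neighbors $i$ and $i'$. Let $\beta$ be the map that takes the bracket of the factors $i$ and $i'$; it preserves the total degree. By lemma \ref{linear}(3), $b_\pi - b_{\pi'}$ is, up to sign, the composite of $\beta$ and of a map that kills the elements of degree $>n$. Write $v = (z_i - z_{i'})^c v'$, where $v' \in T$ has degree $m+a-pc$. Since the bracket is $\Lambda\pow{z}$-bilinear,
\[ \beta(\gamma v) = \left(\gamma_i(z) - \gamma_{i'}(z)\right)^c \cdot \beta(\gamma v'), \]
where the power series acts on the bracketed factor. Now
\[ \gamma_i(z) - \gamma_{i'}(z) = (\gamma_i(t) - \gamma_{i'}(t))^p \in z^2 \Lambda\pow{z}. \]
Hence $\beta(\gamma v)$ has degree at least $(m+a-pc) + 2pc > n$, as required. We write $b$ for the map $b_\pi$ attached to the usual ordering.

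Next, if $S \subset \{1,\hdots,d\}$, define a bilinear map $\Phi_S : \Omega \times T \to \Omega/\Fil^{n+1}$ by
\[ \Phi_S(y, \xi_1 \otimes \cdots \otimes \xi_d) = \prod_{i \in S} b_{m_i}(\xi_i) \cdot y \cdot \prod_{i \notin S} b_{m_i}(\xi_i), \]
both products being taken in increasing order. Let $\gamma_S \in G^d$ have $i$th entry $g_i$ if $i \in S$ and $1$ otherwise, and let
\[ \Phi(y) = \sum_S (-1)^{|S|} \, \Phi_S(y, \gamma_S v). \]
The map $\Phi$ is $k$-linear and continuous, and it sends $I$ into the image of $I$. If $g \in G$, we can move $g$ to the right in each $\Phi_S(g,\gamma_S v)$ by lemma \ref{linear}(2), and then reorder the factors by the previous paragraph. This gives
\[ \Phi(g) = b\Big( \big((g-g_1) \otimes \cdots \otimes (g-g_d)\big) v \Big) \cdot g. \]

The operator $g - g_i = g_i(g_i^{-1}g - 1)$ raises degrees by at least $\delta(g_i^{-1}g)$. By \eqref{gap}, we have $\Phi(g) = 0$ if $g \notin \cN_s$. If $g \in \cN_s$, then $\delta(g) > \delta(g_i)$, so $g-g_i$ raises degrees by at least $\delta(g_i)$ and has leading term $-\ad \sigma(g_i)$. Multiplication by $g$ is trivial on $\Fil^n/\Fil^{n+1}$, so in this case $\Phi(g) = (-1)^d b(w)$.

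It follows that $\Phi(y)$ is $(-1)^d b(w)$ times the coefficient of the trivial coset in the image of $y$ in $k[G/\cN_s]$. In particular, $b(w) = (-1)^d \Phi(x)$ lies in the image of $I$. By lemma \ref{linear}(1), this means that $\mu(w) = 0$.
\end{proof}

\begin{theo}
\label{null}
If $I \neq 0$, then some integer $d \geq 1$ is null.
\end{theo}

\begin{proof}
We keep the notation of proposition \ref{separate}. Let $K$ be the largest $k[z_1,\hdots,z_d]$-submodule of $(W_{\geq r})^{\otimes d}$ that is killed by $\mu$. The adjoint action of $W_{\geq \ell}$ is $k[z_1,\hdots,z_d]$-linear and preserves $\ker \mu$, so it preserves $K$.

If $\eta \in W_{\geq \ell}$, let $\eta^{(i)}$ denote its action on the $i$th factor alone. The element $z^\nu \eta$ acts by $\sum_i z_i^\nu \eta^{(i)}$. Applying Cramer's rule to these equations for $0 \leq \nu \leq d-1$, we find that $D_d \cdot \eta^{(i)}$ preserves $K$. Therefore
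\[ K' = \{ v \in (W_{\geq r})^{\otimes d} : D_d^M v \in K \text{ for some } M \} \]
is stable under each $\eta^{(i)}$. The spaces $[\sigma(g_i), W_{\geq \ell}]$ are $k[z]$-modules, so $K'$ contains their tensor product by proposition \ref{separate}. By lemma \ref{lie}(3), $K'$ then contains $(z_1 \cdots z_d)^N W^{\otimes d}$ for some $N \geq r$. This module is finitely generated, so $\Delta_d^M W^{\otimes d} \subset K$ if $M$ is large enough.
\end{proof}

\section{A chain condition}
\label{secchain}

In \S\S\ref{secchain}--\ref{secrank}, until the proof of theorem A, we assume that $I$ is neither zero nor open. The integer $1$ is then not null, as $U$ is infinite dimensional. By theorem \ref{null}, we can fix $j \geq 1$ such that $j$ is not null and $j+1$ is null. If $M \geq r$, let
\[ \fa_M = U \cdot \mu(\Delta_j^M W^{\otimes j}). \]
This is a nonzero left ideal, contained in the part $U_{>0}$ of positive degree. It is two-sided, since $\Delta_j^M W^{\otimes j}$ is stable under the adjoint action of $L$.

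\begin{lemm}
\label{nonnil}
We have $\fa_{4M} \subset \fa_M^2$. In particular, $\fa_M$ is not nilpotent.
\end{lemm}

\begin{proof}
Group the factors of $W^{\otimes 2j}$ into $j$ consecutive pairs, with variables $z_1,y_1,\hdots,z_j,y_j$, and let
\[ P = \prod_i z_i y_i \cdot \prod_{i<i'} (z_i - z_{i'})(z_i - y_{i'})(y_i - z_{i'})(y_i - y_{i'}). \]
Let $\beta : W^{\otimes 2j} \to W^{\otimes j}$ take the bracket of each pair. It is surjective by lemma \ref{lie}(1), and semilinear for the substitution $y_i \mapsto z_i$. Hence
\[ \beta(P^M W^{\otimes 2j}) = (z_1 \cdots z_j)^{2M} D_j^{4M} W^{\otimes j} \supset \Delta_j^{4M} W^{\otimes j}. \]
Let $\tau_i$ exchange the two factors of the $i$th pair; it preserves $P^M W^{\otimes 2j}$. For $v$ in this module, $\mu(\beta(v)) = \mu\left( (1-\tau_1) \cdots (1-\tau_j) v \right)$. It is therefore enough to prove that $\mu(P^M W^{\otimes 2j}) \subset \fa_M^2$.

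We can move the first factors of all the pairs to the left of the second factors, by exchanging only neighbors that belong to different pairs. By lemma \ref{swap}, this does not change the value of $\mu$ on $P^M W^{\otimes 2j}$. The resulting tensors lie in $\Delta_j^M W^{\otimes j} \otimes \Delta_j^M W^{\otimes j}$, which proves the inclusion. By induction, $\fa_M^{2^i}$ contains $\fa_{4^i M} \neq 0$.
\end{proof}

\begin{prop}
\label{chain}
There is a two-sided ideal $\fc \subset U_{>0}$ that is not nilpotent and has the following property: if $J_1 \subset J_2 \subset \cdots$ are left ideals of $U$, then the chain $\fc J_1 \subset \fc J_2 \subset \cdots$ is stationary.
\end{prop}

\begin{proof}
Choose $M \geq r$ such that $\mu(\Delta_{j+1}^M W^{\otimes (j+1)}) = 0$. Let $Z = k[c_1,\hdots,c_j]$ be a polynomial ring, and let
\[ \chi(X) = X \cdot \left(X^j - c_1 X^{j-1} + \cdots + (-1)^j c_j\right) \in Z[X]. \]
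The module $\fk = \chi(z)^M \cdot (Z \otimes W)$ is an ideal of the Lie algebra $Z \otimes L$. Hence $(Z \otimes U)\fk$ is a two-sided ideal of $Z \otimes U$. Let $B$ be the quotient ring. Since $\chi$ is monic, the $Z$-module $(Z \otimes L)/\fk$ is generated by finitely many elements of $L$. The ordered monomials in these elements, with exponents $<p$, span $B$ over $Z$. Thus $B$ is a finite $Z$-module.

We first write $\fa_M$ as a quotient of a finite $B$-module. Let $\varepsilon_1,\hdots,\varepsilon_j$ be the elementary symmetric polynomials in $z_1,\hdots,z_j$. View $E = \Delta_j^M W^{\otimes j}$ as a finite $Z$-module through $c_i \mapsto \varepsilon_i$, and let $Y = B \otimes_Z E$. Consider the surjective map of left $U$-modules
\[ (Z \otimes U) \otimes_Z E = U \otimes E \to \fa_M, \qquad u \otimes v \mapsto u \cdot \mu(v). \]
If $\xi \in W$ and $v \in E$, it sends $\chi(z)^M \xi \otimes v$ to
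\[ \mu\Big( z_0^M \prod_{i=1}^j (z_0 - z_i)^M \cdot \xi \otimes v \Big) \in \mu(\Delta_{j+1}^M W^{\otimes (j+1)}) = 0, \]
where $z_0$ acts on $\xi$. It therefore induces a surjective map of left $U$-modules $Y \to \fa_M$.

We now compare the actions of $U$ and of $Z$ on $Y$. In the ring $Z[z_1,\hdots,z_j]$, where the $c_i$ and the $z_i$ are independent variables, the polynomials $\Delta_j \cdot (c_i - \varepsilon_i)$ vanish at every common zero of $\chi(z_1),\hdots,\chi(z_j)$ over an algebraic closure of $k$. Indeed, if $\Delta_j \neq 0$ at such a point, then $z_1,\hdots,z_j$ are distinct and nonzero, so they are all the roots of $\chi(X)/X$. By the Nullstellensatz, there is a power $Q$ of $p$ such that
\[ \Delta_j^Q \cdot (c_i^Q - \varepsilon_i^Q) \in \left( \chi(z_1)^M, \hdots, \chi(z_j)^M \right) \qquad (1 \leq i \leq j). \]
The $Z$-linear map $Z \otimes (W_{\geq r})^{\otimes j} \to B$ induced by $\mu$ kills the multiples of each $\chi(z_\nu)^M$. Hence
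\[ c_i^Q \cdot \mu(v) = \mu(\varepsilon_i^Q v) \quad \text{in $B$, for all } v \in \Delta_j^{M+Q} W^{\otimes j}. \]
Let $\fb = \fa_{M+Q}$ and $Z' = k[c_1^Q,\hdots,c_j^Q]$. We have shown that the image of $\fb$ in $B$ is a $Z'$-module. Consequently, if $Y'$ is a $U$-submodule of $Y$, then $\fb Y'$ is a $Z'$-submodule of $Y$.

Let $\fc = \fb^2$, which is not nilpotent by lemma \ref{nonnil}. Given the $J_i$, let $Y_i \subset Y$ be the inverse image of $\fb J_i \subset \fa_M$. Since $Y$ is a finite $Z'$-module, the chain of the $\fb Y_i$ is stationary. Its image in $\fa_M$ is the chain of the $\fc J_i$.
\end{proof}

\section{Ranks and torsion}
\label{secrank}

The proof of theorem A is completed in this section. Let
\[ R = \bigoplus_{n \in \mathbf{Z}} \Fil^n A \cdot h^{-n} \subset A[h,h^{-1}] \]
be the Rees ring of $A$, where $\Fil^n A = A$ if $n \leq 0$. It contains $A$, the element $h$ is central and is not a zero divisor, and $R/hR = U$. Let $\cC$ be the abelian category of left $R$-modules that are killed by a power of $h$ and have at most countable dimension over $k$. It is essentially small, and it contains the modules $R/h^n R$. The next lemma is an application of Gabriel's theory of quotient categories \cite{Gab62}.

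\begin{lemm}
\label{length}
There is a function $\rho$ from the objects of $\cC$ to $\mathbf{Z}_{\geq 0} \cup \{\infty\}$, additive in short exact sequences, such that $0 < \rho(U) < \infty$ and such that $\rho$ vanishes on the $U$-modules that are killed by a power of $\fc$.
\end{lemm}

\begin{proof}
The objects killed by a power of the inverse image of $\fc$ in $R$ form a Serre subcategory of $\cC$. It does not contain $U$, since $\fc$ is not nilpotent. By Zorn's lemma, it lies in a Serre subcategory $\cS$ that is maximal among those not containing $U$.

An ascending chain of subobjects of $U$ in $\cC/\cS$ comes from an ascending chain of left ideals $J_i$. By proposition \ref{chain}, $\fc$ kills $J_{i+1}/J_i$ for all large $i$. Hence $U$ is a nonzero noetherian object of $\cC/\cS$, and it has a simple quotient there. The objects of $\cC$ that have finite length in $\cC/\cS$ therefore form a Serre subcategory that strictly contains $\cS$. By maximality, it contains $U$. We take for $\rho$ the length in $\cC/\cS$.
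\end{proof}

\begin{prop}
\label{nilp}
Let $y \in A$ be nilpotent and let $i \geq \rho(U)$. If $n \geq 0$ and $y^i \in \Fil^n A$, then the class $u$ of $y^i$ in $\gr^n A$ satisfies $\rho(Uu) = 0$.
\end{prop}

\begin{proof}
If $x \in A$ and $\nu \geq 0$, let $J_\nu(x)$ be the image in $U$ of $\{ f \in R : h^\nu f \in Rx \}$. These left ideals increase with $\nu$, so the integers $\rho(J_\nu(x))$ increase to an integer $\rk(x) \leq \rho(U)$. The $h$-adic filtration of $R/h^N R$ induces a filtration of $(R/h^N R)x$ with successive quotients $J_0(x),\hdots,J_{N-1}(x)$. Hence
\[ \rk(x) = \lim_{N \to \infty} \frac{1}{N} \, \rho\left( (R/h^N R)x \right). \]

Multiplication by $y$ on the right induces a surjection
\[ (R/h^N R)y^\nu / (R/h^N R)y^{\nu+1} \to (R/h^N R)y^{\nu+1} / (R/h^N R)y^{\nu+2}. \]
The differences $\rk(y^\nu) - \rk(y^{\nu+1})$, for $\nu \geq 0$, thus form a nonincreasing sequence of nonnegative integers. Their sum is $\rk(1) = \rho(U)$, as $y$ is nilpotent. They therefore vanish for $\nu \geq \rho(U)$, and so $\rk(y^i) = 0$. Finally, $y^i h^{-n} \in R$ shows that $u \in J_n(y^i)$, so that $\rho(Uu) \leq \rk(y^i) = 0$.
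\end{proof}

The following fact is classical (see \cite{Cam00}).

\begin{lemm}
\label{torsion}
For every $e \geq 1$, the group $G$ has an element of order $p^e$.
\end{lemm}

\begin{proof}
The group of principal units of $\Fq(\!(x)\!)$ has $\Zp$ as a quotient. By local class field theory, $\Fq(\!(x)\!)$ has totally ramified cyclic extensions of every $p$-power degree. Such an extension is isomorphic to $\Fq(\!(t)\!)$, and its Galois group, being a $p$-group, is then a subgroup of $\cN$. This cyclic group meets $G$ in a subgroup of index at most $[\cN : G]$.
\end{proof}

\begin{proof}[Proof of theorem A]
Suppose first that $I$ is a closed ideal that is neither zero nor open, so that the above applies. Choose $e$ with $p^e \geq \rho(U)$. Take $g_0 \in G$ of order $p^{e+1}$, and let $g = g_0^{p^e} \neq 1$. The element $g_0-1$ is nilpotent and $(g_0-1)^{p^e} = g-1$. By proposition \ref{nilp}, $\sigma(g)$ belongs to
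\[ L_0 = \{ \xi \in L : \rho(U\xi) = 0 \}. \]
The subspace $L_0$ is an ideal of $L$, because $U[\eta,\xi] \subset U\xi + U\xi\eta$ and $U\xi\eta$ is a quotient of $U\xi$. By lemma \ref{lie}(3), $L_0$ contains $W_{\geq n}$ for some $n \geq r$. By lemma \ref{lie}(2), the left ideal $J = U \cdot W_{\geq n}$ is generated by finitely many elements of $L_0$, so $\rho(J) = 0$. The module $U/J$ is graded and finite dimensional, so it is killed by a power of $\fc$, and $\rho(U/J) = 0$. Hence $\rho(U) = 0$, which contradicts lemma \ref{length}. Every nonzero closed two-sided ideal is therefore open.

Now let $I'$ be any nonzero two-sided ideal of $\Omega$. Its closure $I$ is open, and $\gr I' = \gr I$. The algebra $\gr \Omega$ is finitely generated by lemma \ref{lie}(2), so its graded ideal $\gr I$, which has finite codimension, is finitely generated as a left ideal. Lift a finite set of homogeneous generators to $I'$. Since $\Omega$ is complete, successive approximation shows that these lifts generate $I$ as a left ideal. Hence $I' = I$.
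\end{proof}

\begin{rema}
\label{two}
The assumption $p \neq 2$ is used through lemma \ref{lie}, and it is essential to the method. If $p=2$, then $[W,W]$ is concentrated in odd degrees, and the proofs of theorem \ref{null} and lemma \ref{nonnil} both break down. We do not know whether theorem A holds for $p=2$.
\end{rema}

\section{Matrix coefficients and other consequences}

We pass from ideals to spaces of functions by duality. The same technique is applied to the ring of integers of a $p$-adic field in \S 4 of \cite{BS25}, where it is attributed to Ardakov.

\begin{proof}[Proof of theorem B]
Let $C \subset C^\infty(G,k)$ be the span of the functions $g \mapsto \lambda(gv)$, where $v \in V$ and $\lambda$ is a linear form on $V$. The linear dual of $C^\infty(G,k)$ is $\Omega$, and the orthogonal of $C$ is the annihilator of $V$. If this two-sided ideal were nonzero, it would be open by theorem A, and an open subgroup of $G$ would act trivially on $V$. Hence it is zero, and $C = C^\infty(G,k)$.

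It follows that $C^\infty(G,k)$, with $G$ acting by right translation, is a quotient of a direct sum of copies of $V$. A finite dimensional smooth representation embeds in a finite sum of copies of $C^\infty(G,k)$, and it lies in the image of finitely many copies of $V$.
\end{proof}

\begin{coro}
The prime ideals of $k\pow{G}$ are $0$ and the augmentation ideal.
\end{coro}

\begin{proof}
Let $\mathfrak{m}$ be the augmentation ideal. By theorem A, every nonzero ideal contains a power of $\mathfrak{m}$, so $\mathfrak{m}$ is the only nonzero prime. By lemma \ref{torsion}, $\mathfrak{m}$ is not nilpotent, so a product of two nonzero ideals is nonzero.
\end{proof}

\begin{coro}
If $K$ is a finite extension of $\Qp$ with ring of integers $o_K$, then the $K$-algebra $K \otimes_{o_K} o_K\pow{G}$ is just infinite.
\end{coro}

\begin{proof}
Let $k$ be the residue field of $K$, and let $J$ be a nonzero two-sided ideal. Rescaling an element of $J$, we see that $J \cap o_K\pow{G}$ has nonzero image in $k\pow{G}$. By theorem A and its proof, this image has finite codimension and is finitely generated as a left ideal. Lift its generators to $J \cap o_K\pow{G}$, and let $J_0$ be the left ideal of $o_K\pow{G}$ that the lifts generate. It is compact, hence closed. The compact $o_K$-module $o_K\pow{G}/J_0$ has finite reduction modulo a uniformizer, so it is finitely generated by the topological Nakayama lemma. Hence $J$ has finite codimension.
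\end{proof}

\end{document}
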